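# A one-line strategyproof mechanism for two agents and any number of items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung (2016) proved, with a computer calculation, that two agents can divide any number of divisible items strategyproofly, without payments, and obtain a 0.67776 fraction of the optimal welfare. We prove this with the larger constant $2\sqrt2-2>0.828$. The mechanism is a single formula, and the proof consists of completing a square. We also give short proofs of Cheung's two-item guarantees, and prove his conjecture that $5/6$ is optimal for two items when nothing may be discarded. No proof uses a computer or any result from the literature.

## 1. The problem and the results

There are two agents and $m\ge2$ divisible items, with one unit of each. A *valuation* is a vector $u\in\mathbb R^m_{\ge0}$ whose coordinates sum to 1. It assigns the value $u\cdot x$ to a bundle $x$.

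A *mechanism* maps reported valuations $u,v$ to bundles $x,y\ge0$ with $x+y\le\mathbf 1$. It is

- *full* if $x+y=\mathbf 1$ always;
- *strategyproof* (SP) if reporting truthfully maximizes each agent's utility, whatever the other reports;
- *$\alpha$-competitive* if the welfare $u\cdot x+v\cdot y$ is always at least $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}=\sum_j\max(u_j,v_j)$.

### Previous results

Guo and Conitzer [4] posed the problem and gave a 0.828-competitive SP mechanism for two items. The ratio of their mechanisms tends to $1/2$ as $m$ grows. Han et al. [6] showed that no swap-dictatorial mechanism does better in the limit. Cole, Gkatzelis and Goel [2] reached $2/3$ for all $m$ using Partial Allocation mechanisms, which discard part of the items.

Cheung [1] raised this to 0.67776, the best guarantee for general $m$ that I know of. He averages three mechanisms of Partial Allocation type and reduces their analysis to a two-parameter optimization. He then evaluates it by computer on a grid of mesh $1/2000$ and bounds the rounding error. His two-item results are in the table below.

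Later, Freeman et al. [3] showed that, under additional technical conditions, full SP mechanisms for two agents are competitive scoring rules. They derived welfare bounds from this characterization.

### What is new

**Theorem 1 (main theorem).** *For every $m$ there is a full SP mechanism that is $(2\sqrt2-2)$-competitive.*

Section 2 contains the entire proof. Sections 3 and 4 treat the other headline results of [1] and are not needed for it.

| Statement about SP mechanisms | Cheung [1] | This paper |
|---|---|---|
| Achievable for every $m$ | 0.67776, by computer | $2\sqrt2-2>0.828$ (Theorem 1) |
| Achievable for $m=2$, full | $5/6$, case analysis omitted | $5/6$, complete proof (Theorem 2) |
| Achievable for $m=2$ | 0.833689, by a linear program | $(2\sqrt{15}-1)/8>0.843$ (Theorem 3) |
| Upper bound proved by hand | 0.9523 | $15/16=0.9375$ (Theorem 4a) |
| Upper bound, full | $5/6+10^{-9}$, by a linear program | $5/6$ (Theorem 4b) |

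Theorem 2 concerns Cheung's own mechanism. Theorems 1 and 3 strengthen his guarantees using new mechanisms, and do not re-analyze his numerically tuned ones. I do not reprove his computer-aided upper bound of 0.8644 for general mechanisms, which remains stronger than Theorem 4a.

## 2. Proof of the main theorem

Write $u(S)=\sum_{j\in S}u_j$, and let $\mathbf 1_S$ be the indicator vector of $S$. The total variation distance is
$$\delta(u,v)=\max_S\,\bigl(u(S)-v(S)\bigr).$$
Taking complements shows that $\delta(u,v)=\delta(v,u)$.

**The mechanism.** Given reports $u,v$, let $S=\{j:u_j>v_j\}$ and let $T$ be its complement. Put
$$d=\delta(u,v)=u(S)-v(S)=v(T)-u(T),\qquad p=\frac{u(S)+v(S)}2 .$$
Allocate
$$\boxed{\;x=\tfrac12\mathbf 1+d\,(\mathbf 1_S-p\mathbf 1),\qquad y=\mathbf 1-x.\;}\tag{1}$$
Equivalently, $y=\frac12\mathbf 1+d(\mathbf 1_T-(1-p)\mathbf 1)$, where $1-p=\frac{u(T)+v(T)}2$. So agent 2 faces the same formula, with $T$ in place of $S$.

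**Feasibility.** Each $x_j$ equals $\frac12-dp$ or $\frac12+d(1-p)$. Both
$$dp=\frac{u(S)^2-v(S)^2}2\qquad\text{and}\qquad d(1-p)=\frac{v(T)^2-u(T)^2}2$$
lie in $[0,\frac12]$. Hence $0\le x_j\le1$.

**Strategyproofness.** Suppose agent 1 has true valuation $w$ and reports $u$. Let $D=\delta(w,v)$, which does not depend on her report. Since $p=v(S)+d/2$, her utility is
$$w\cdot x=\frac12+d\bigl(w(S)-v(S)\bigr)-\frac{d^2}2\;\le\;\frac12+dD-\frac{d^2}2\;\le\;\frac{1+D^2}2 .$$
Both inequalities are equalities when $u=w$. The same calculation with $T$ applies to agent 2.

**Welfare.** By the equality case, each truthful agent has utility $(1+d^2)/2$. Also $\mathrm{OPT}=u(S)+v(T)=1+d$. By the AM–GM inequality, the ratio is
$$\frac{1+d^2}{1+d}=(1+d)+\frac2{1+d}-2\;\ge\;2\sqrt2-2.\qquad\blacksquare$$

**Interpretation.** Start from the equal split. Agent 1 may choose any set $S$ and buy an extra quantity $q$ of every item in it. The marginal price is $v(S)+q$, paid in equal amounts of all items. Agent 2 has the symmetric offer. The agents choose complementary sets and the same quantity $d$, so their two trades cancel exactly.

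**Relation to scoring rules.** For $m=2$, formula (1) is the known competitive scoring rule for the quadratic score [7, 3]. The new step is to apply that rule to a partition $(S,T)$ chosen by the reports themselves.

For $m\ge3$ the resulting mechanism is discontinuous. It also lacks the separable form $x=\frac12\mathbf 1+F(u)-F(v)$ of the swap-dictatorial mechanisms and scoring rules in [6, 3], so their limitations do not apply to it. To see this, let $u,v,w$ be the successive cyclic shifts of $(\frac34,\frac14,0)$. Then $x(u,v)=\frac1{32}(31,7,7)$, and $x(u,v)+x(v,w)+x(w,u)=\frac{45}{32}\mathbf 1$. A separable rule would give $\frac32\mathbf 1$.

## 3. Two items

Identify the valuation $(s,1-s)$ with the *type* $s\in[0,1]$. For types $s,t$ we have $d=|s-t|$ and $\mathrm{OPT}=1+d$. We use the trade vector
$$e_r=(1-r,\,-r),\qquad\text{which type }w\text{ values at }w-r.$$

**Theorem 2 (Cheung).** *For two items there is a full SP mechanism that is $5/6$-competitive.*

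We write Cheung's mechanism as a trade at a random posted price, a classical device [9, 5]. The constant $5/6$ comes from the inequality $(k-2)(k-3)\ge0$ for integers $k$.

*Proof.* Let $h(a)=\max\{0,\frac56-\frac1{6a}\}$, with $h(0)=0$, and define
$$g(s)=\begin{cases}h(s),&0\le s\le\frac12,\\ 1-h(1-s),&\frac12\le s\le1.\end{cases}$$
Since $h(\frac12)=\frac12$, this is the continuous distribution function of a random variable $\theta\in[0,1]$ symmetric about $\frac12$. Put $F(s)=\mathbb E[\mathbf 1_{\theta\le s}\,e_\theta]$. An agent who reports $s$ against $t$ receives
$$(\tfrac12,\tfrac12)+F(s)-F(t).$$
(Integration gives $F(s)=(f(s),\,f(1-s)-\frac12)$ for the function $f$ of [1, §4], so this is Cheung's mechanism.)

As $\mathbb E\theta=\frac12$, we have $F(s)\in[0,\frac12]\times[-\frac12,0]$. So the mechanism is feasible and full. Type $w$ values $F(s)$ at $\mathbb E[\mathbf 1_{\theta\le s}(w-\theta)]$, which is largest at $s=w$. So the mechanism is SP.

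For $s\ge t$ the welfare is $1+d\,(g(s)-g(t))$. Since $1+d\,h(d)\ge\frac56(1+d)$, it suffices to show that $g(s)-g(t)\ge h(d)$.

*Case $t\le\frac12\le s$.* We need $h(t)+h(d)+h(1-s)\le1$. The three arguments sum to 1. If $k$ of the terms are nonzero, the reciprocals of their arguments sum to at least $k^2$, by Cauchy–Schwarz. Therefore
$$h(t)+h(d)+h(1-s)\le\frac{5k-k^2}6=1-\frac{(k-2)(k-3)}6\le1 .$$

*Case $s\le\frac12$* (the case $t\ge\frac12$ is its mirror image). We need $h(t)+h(d)\le h(s)$. If either term on the left is zero, this holds by monotonicity. Otherwise, since $t+d=s\le\frac12$,
$$h(t)+h(d)\le\frac53-\frac4{6s}\le\frac56-\frac1{6s}\le h(s).\qquad\blacksquare$$

**Theorem 3.** *For two items there is an SP mechanism that is $\frac{2\sqrt{15}-1}8$-competitive.*

As in [2], discarded goods play the role of payments.

*Proof.* Call the agent with the larger report *high* (agent 1 in a tie), and the other *low*. Write $a_+=\max(a,0)$. An auxiliary rule gives an agent whose opponent reports $r$ the vector
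$$\begin{aligned}H(r)&=(1,0)-(2r-1)_+\,(2r-1,\;2r+1)&&\text{if she is high,}\\ L(r)&=(0,1)-(1-2r)_+\,(3-2r,\;1-2r)&&\text{if she is low.}\end{aligned}$$
These vectors may have negative entries. Our mechanism gives each agent $\frac78$ of her bundle in (1), plus $\frac18$ of her auxiliary vector.

*Strategyproofness.* Expanding gives $H(r)-L(r)=4\max(r,1-r)\,e_r$. Type $w$ therefore prefers $H(r)$ if $w>r$, prefers $L(r)$ if $w<r$, and is indifferent if $w=r$. So truthful reporting is optimal in both parts of the mechanism.

*Feasibility.* Let the reports be $s\ge t$. Since $H(t)+L(s)\le(1,1)$, no item is over-allocated.

The first entry of $H(t)$ is nonnegative, and the second is $-(4t^2-1)_+\ge-3t^2$. In (1), the high agent gets $\frac12(1-s^2+t^2)\ge\frac12t^2$ of item 2. Her final share of that item is thus at least $\frac7{16}t^2-\frac38t^2\ge0$. Exchanging the items gives the same argument for the low agent.

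*Welfare.* The auxiliary rule has welfare $1+d-c\,(1-2d)$, where $c=(2t-1)_++(1-2s)_+$. If $c>0$, both reports lie on the same side of $\frac12$, and $c\le1-2d$. So this welfare is always at least $1+d-(1-2d)^2=5d-4d^2$. The ratio of the mechanism is therefore at least
$$\frac{7(1+d^2)+5d-4d^2}{8(1+d)}=\frac18\Bigl(3(1+d)+\frac5{1+d}-1\Bigr)\ge\frac{2\sqrt{15}-1}8.\qquad\blacksquare$$

## 4. Upper bounds

**Theorem 4.** *Let $m\ge2$, and suppose an SP mechanism is $\alpha$-competitive. Then*

*(a) $\alpha\le15/16$;*

*(b) $\alpha\le5/6$ if the mechanism is full.*

*Proof.* Restricting to valuations supported on two items, we may assume $m=2$. At reports $(s,t)$, let $(x_1,x_2)$ be agent 1's bundle and put $z(s,t)=x_1-x_2\in[-1,1]$. Her truthful utility is $U(s,t)=x_2+s\,z(s,t)$. Since type $s'$ can report $s$, we have the usual subgradient inequality (cf. [8]):
$$U(s',t)\ge U(s,t)+(s'-s)\,z(s,t).\tag2$$
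Agent 2's utility is at most $1-x_2-t\,z(s,t)$. So the welfare is at most $1+(s-t)z(s,t)$, with equality for a full mechanism. Consequently,
$$z(s,t)\ge\alpha-\frac{1-\alpha}{s-t}\qquad(s>t).\tag3$$

**(a)** At reports $(0,0)$, some agent, say agent 1, gets at least $\alpha/2$ of item 2. Type $\frac19$ can report 0, so $U(\frac19,0)\ge\frac49\alpha$. Apply (2) and (3) along the types $\frac19,\frac13,1$:
$$1\ge U(1,0)\ge\tfrac49\alpha+\tfrac29(10\alpha-9)+\tfrac23(4\alpha-3)=\tfrac{16}3\alpha-4 .$$
Hence $\alpha\le\frac{15}{16}$.

**(b)** Average the mechanism with its copy in which the agents are exchanged. This preserves the hypotheses, and equal reports now yield the equal split.

By (2), $U(\cdot,t)$ is convex with bounded nondecreasing subgradient $z(\cdot,t)$. Thus $U(s,t)=\frac12+\int_t^sz(r,t)\,dr$. Likewise, $z(s,\cdot)$ is nonincreasing and agent 2's utility is $\frac12+\int_t^sz(s,r)\,dr$. Being monotone in each variable, $z$ is Lebesgue measurable. Adding the two utilities gives
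$$z(s,t)=\frac1{s-t}\int_t^s\bigl(z(r,t)+z(s,r)\bigr)\,dr\qquad(s>t).\tag4$$

Give the interval $[t,s]$ the weight $z(s,t)$. For a finite set $P\subset(0,1)$, let $\Phi(P)$ be the total weight of the pieces into which $P$ cuts $[0,1]$. Identity (4) says that *cutting a piece at a uniformly random point preserves the expected total weight.*

Let $P_n$ consist of $n$ independent uniform points of $[0,1]$. Let $R$ be an independent uniform point of $J=[\frac12-\varepsilon,\frac12+\varepsilon]$, where $0<\varepsilon<\frac12$. Inserting the points of $P_n$ one at a time shows that
$$\mathbb E\,\Phi(\{R\})-\Phi(\varnothing)=\mathbb E\bigl[\Phi(P_n\cup\{R\})-\Phi(P_n)\bigr].$$
On the right, condition on $P_n$ and on the piece containing $R$. Pieces contained in $J$ contribute zero, by (4). The probability that $R$ lies in any other piece tends to 0 as $n\to\infty$, and one cut changes $\Phi$ by at most 3. The left side does not depend on $n$, so it is zero. By (3),
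$$1\ge z(1,0)=\mathbb E\bigl[z(R,0)+z(1,R)\bigr]\ge2\alpha-\frac{2(1-\alpha)}{1/2-\varepsilon}.$$
Letting $\varepsilon\to0$ gives $1\ge6\alpha-4$. $\blacksquare$

For a separable mechanism, $z(1,0)=z(\frac12,0)+z(1,\frac12)$, and (b) follows at once from (3). The characterizations in [5, 6, 3] establish this kind of structure under extra hypotheses. The random cutting argument needs no such hypotheses.

Thus the best ratio of a full SP mechanism is exactly $5/6$ for two items, and lies between $0.8284$ and $5/6$ for every number of items. Theorems 3 and 4b together also prove, without a computer, Cheung's finding that discarding goods strictly helps for two items.
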